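\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]

\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Cor}[Def]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\inner}[2]{\langle #1 , #2 \rangle}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hess}{Hess}

\numberwithin{equation}{section}

\begin{document}

\title[Realizations of $(0,4)$-spaces]{Realizations of contact metric $(0,4)$-spaces as orbits of the Poincar\'e group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cho, Hashinaga, Kubo, Taketomi, and Tamaru identified the simply-connected complete contact metric $(0,4)$-spaces with homogeneous real hypersurfaces of noncompact real two-plane Grassmannians. Their argument compares the structure constants of two solvable Lie algebras. In this paper, we give a short proof which uses no Lie algebras. We start from the space of unit future-directed vectors of Minkowski space, and map it into the Grassmannian equivariantly under the Poincar\'e group. One differentiation shows that this map preserves the contact metric structures. The Ricci soliton vector field comes from the dilations of Minkowski space.
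\end{abstract}

\maketitle

\section{Introduction}

Blair, Koufogiorgos, and Papantoniou (\cite{BKP}) weakened the curvature identity that characterizes Sasakian manifolds in the following way.

\begin{Def}
Let $(M,\eta,\xi,\varphi,g)$ be a contact metric manifold, and put $h := (1/2)\mathcal{L}_\xi \varphi$. For real constants $\kappa$ and $\mu$, one says that $M$ is a \textit{$(\kappa,\mu)$-space} if all tangent vectors $X$ and $Y$ satisfy
\begin{align}\label{eq:nullity}
R(X,Y)\xi = (\kappa I + \mu h)(\eta(Y)X - \eta(X)Y).
\end{align}
\end{Def}

The non-Sasakian ones, namely those with $\kappa<1$, were classified by Boeckx (\cite{Boe}). Ghosh and Sharma (\cite{GS}) asked which of them are \textit{Ricci solitons}, that is, satisfy $\Ric_g = cg + \mathcal{L}_Z g$ for a constant $c$ and a vector field $Z$. They showed that a non-Einstein example must have $(\kappa,\mu) = (0,0)$ or $(0,4)$. For the second pair, Cho, Hashinaga, Kubo, Taketomi, and Tamaru obtained the following realization.

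\begin{Thm}[\cite{CHKTT}]\label{thm:main}
For every $n \geq 2$, the connected, simply-connected, and complete $(0,4)$-space of dimension $2n+1$ is isomorphic, as a contact metric manifold, to a homogeneous real hypersurface of the noncompact real two-plane Grassmannian $G_2^\ast(\R^{n+3})$.
\end{Thm}

The proof in \cite{CHKTT} computes the root spaces of $\mathfrak{so}(2,n+1)$, transfers the K\"ahler structure to the solvable part of the Iwasawa decomposition, and matches the brackets of a subalgebra of codimension one with those of a Lie algebra in Boeckx's list. The resulting hypersurface is the contact horosphere of Berndt and Suh (\cite{BS}, see also \cite{KS}). For later realization results of this kind, see \cite{Cho, CK}.

The purpose of this paper is to prove Theorem~\ref{thm:main} by writing down the embedding. Its domain is $\R^{1,n} \times H^n$, where $H^n$ is the hyperboloid in the Minkowski space $\R^{1,n}$. The proof consists of two short calculations: one Lie bracket and a reflection give the $(0,4)$-condition, and one derivative gives the induced structure. Root spaces, solvable groups, and Boeckx's Lie algebras are not needed, and neither are shape operators or the curvature of the Grassmannian. We quote one textbook identity and, as \cite{CHKTT} does, the uniqueness theorem which allows one to speak of \textit{the} $(0,4)$-space.

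The model $\R^{1,n} \times H^n$ is due to Loiudice and Lotta (\cite{LL}). They showed that the tangent hyperquadric bundles of Lorentzian space forms are $(\kappa,\mu)$-spaces, and their formulas give $(0,4)$ in the flat case. We borrow their reflection, but a direct calculation replaces their use of Pang invariants and of the theory of CR-symmetric spaces (\cite{DL}). Our embedding is a restriction of the classical description of the Grassmannian as the tube over the future cone, and we verify all that we need about it.

The model also gives a quick proof of the application in \cite{CHKTT}.

\begin{Cor}[\cite{CHKTT}]\label{cor:soliton}
The connected, simply-connected, and complete $(0,4)$-spaces are nongradient expanding Ricci solitons. Among the connected, simply-connected, and complete non-Sasakian $(\kappa,\mu)$-spaces, the Ricci solitons are exactly those with $(\kappa,\mu)=(0,0)$ or $(0,4)$.
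\end{Cor}

Here \textit{expanding} means $c<0$, and \textit{nongradient} means that $Z$ cannot be chosen to be a gradient. We take for $Z$ a multiple of the position vector field of $\R^{1,n}$, as in Lott's expanding solitons on flat vector bundles (\cite[Section~4]{Lott}). The structure theory of solvsolitons is not used.

\section{Notes on contact metric manifolds}

In this section, we fix our conventions and state the two facts quoted in the proof of Theorem~\ref{thm:main}. We use
\begin{align*}
R(X,Y) &= [\nabla_X,\nabla_Y] - \nabla_{[X,Y]}, \\
2\,d\eta(X,Y) &= X\eta(Y) - Y\eta(X) - \eta([X,Y]).
\end{align*}

\begin{Def}
A $1$-form $\eta$, a vector field $\xi$, a $(1,1)$-tensor field $\varphi$, and a Riemannian metric $g$ form an \textit{almost contact metric structure} if
\begin{align}\label{eq:almost}
\eta(\xi)=1, \quad \varphi^2 = -I + \eta\otimes\xi, \quad g(\varphi\,\cdot,\varphi\,\cdot) = g - \eta\otimes\eta .
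\end{align}
They form a \textit{contact metric structure} if moreover $d\eta(X,Y) = g(X,\varphi Y)$.
\end{Def}

An isomorphism is a diffeomorphism preserving all four tensor fields. A real hypersurface with unit normal $N$ in a K\"ahler manifold inherits an almost contact metric structure. Its metric is the induced one, and the other tensor fields are determined by
\begin{align}\label{eq:induced}
J\xi = N, \qquad JX = \varphi X + \eta(X)N .
\end{align}

The first fact is the following identity, valid on every contact metric manifold (\cite[Lemma~6.2]{Bla}):
\begin{align}\label{eq:blair}
\nabla_X \xi = -\varphi X - \varphi h X .
\end{align}
The second is the uniqueness mentioned in the introduction.

\begin{Thm}[{\cite[Theorem~3]{Boe}}]\label{thm:unique}
Two connected, simply-connected, and complete $(\kappa,\mu)$-spaces with the same dimension and the same constants $\kappa<1$ and $\mu$ are isomorphic.
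\end{Thm}

\section{The Minkowski model of the $(0,4)$-space}

In this section, we describe the model of \cite{LL} and check the $(0,4)$-condition. From now on, any $n \geq 1$ is allowed.

Let $V := \R^{1,n}$, with the scalar product $\inner{}{}$ of signature $(-,+,\dots,+)$, and let $H^n$ be one sheet of $\{ y \in V \mid \inner{y}{y} = -1 \}$. We put
\[
M := V \times H^n .
\]
A tangent vector at $(x,y) \in M$ is a pair $X=(u,v)$ with $u \in V$ and $v \in y^\perp$. We write
\[
\bar u := u + \inner{u}{y}\,y
\]
for the orthogonal projection of $u$ to the positive definite subspace $y^\perp$.

\begin{Def}\label{def:model}
The \textit{Minkowski model} is $M$ with the following tensor fields, where $X=(u,v)$ and $X'=(u',v')$:
\begin{gather*}
\eta(X) := \tfrac12 \inner{u}{y}, \qquad \xi := (-2y,0), \qquad \varphi X := (-v,\bar u), \\
g(X,X') := \tfrac14 \bigl( \inner{\bar u}{\bar u'} + \inner{v}{v'} \bigr) + \eta(X)\eta(X').
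\end{gather*}
\end{Def}

Let $\mathrm{O}^+(1,n)$ be the group of linear isometries of $V$ preserving $H^n$. The Poincar\'e group $\Gamma := V \rtimes \mathrm{O}^+(1,n)$ acts on $M$ by
\[
(z,A).(x,y) := (Ax+z,Ay),
\]
and preserves these tensor fields. Its identity component $\Gamma_0$ acts transitively.

\begin{Prop}\label{prop:model}
The Minkowski model is a connected, simply-connected, and complete $(0,4)$-space.
\end{Prop}

\begin{proof}
The manifold $M$ is diffeomorphic to $\R^{2n+1}$, and is complete because it is homogeneous. The identities \eqref{eq:almost} follow from $X - \eta(X)\xi = (\bar u,v)$. Since $\eta = \frac12\inner{y}{dx}$, we have
\[
d\eta(X,X') = \tfrac14 \bigl( \inner{v}{u'} - \inner{u}{v'} \bigr) = g(X,\varphi X').
\]
Thus $M$ is a contact metric manifold.

Extend a given tangent vector to a vector field $X=(u,v)$ whose components depend only on $y$. The ordinary derivative of $X$ along $\xi$ is zero, and that of $\xi$ along $X$ is $(-2v,0)$. Hence
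\begin{align}\label{eq:bracket}
[\xi,X] = (2v,0).
\end{align}
This formula applies to $\varphi X$ as well, and gives
\begin{align}\label{eq:h}
hX = \tfrac12 \bigl( [\xi,\varphi X] - \varphi[\xi,X] \bigr) = (\bar u,-v).
\end{align}
From \eqref{eq:blair} and \eqref{eq:bracket} we now read off
\begin{align}\label{eq:nabla}
\nabla_X \xi = (0,-2\bar u), \qquad \nabla_\xi X = \nabla_X\xi + [\xi,X] = (2v,-2\bar u).
\end{align}
In particular $\nabla_\xi\xi=0$. The field $\nabla_X\xi$ again depends only on $y$, so \eqref{eq:nabla} yields
\begin{align}\label{eq:jacobi}
R(X,\xi)\xi = -\nabla_\xi\nabla_X\xi + \nabla_{[\xi,X]}\xi = (4\bar u,0) + (0,-4v) = 4hX.
\end{align}

We next claim that $R(X,Y)\xi=0$ for $X,Y \in \ker\eta$. By homogeneity, we may work at a point $(0,y)$. Let $\sigma \in \mathrm{O}^+(1,n)$ fix $y$ and act as $-I$ on $y^\perp$. As an isometry of $M$, it fixes $(0,y)$ and $\xi$, and its differential is $-I$ on $\ker\eta = y^\perp \times y^\perp$. It therefore fixes $R(X,Y)\xi = R(-X,-Y)\xi$. But this vector lies in $\xi^\perp=\ker\eta$, and so it vanishes.

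Finally, split arbitrary $X$ and $Y$ along $\ker\eta \oplus \R\xi$. The claim and \eqref{eq:jacobi} give
\[
R(X,Y)\xi = \eta(Y)R(X,\xi)\xi - \eta(X)R(Y,\xi)\xi = 4h(\eta(Y)X - \eta(X)Y),
\]
which is \eqref{eq:nullity} with $(\kappa,\mu)=(0,4)$.
\end{proof}

\section{Proof of the main theorem}

In this section, we embed the Minkowski model in the Grassmannian, and then deduce Corollary~\ref{cor:soliton}.

\subsection{Preliminaries on $G_2^\ast(\R^{n+3})$}

Consider the orthogonal sum
\[
W := V \oplus \R p \oplus \R q, \qquad \inner{p}{p}=-1, \quad \inner{q}{q}=1,
\]
of signature $(2,n+1)$. The Grassmannian
\[
G_2^\ast(\R^{n+3}) = \mathrm{SO}_0(2,n+1)/(\mathrm{SO}(2)\times\mathrm{SO}(n+1))
\]
is the manifold of negative definite planes $P \subset W$. We orient these planes continuously, by projecting them to a fixed one, so that the bases $(p,y)$ with $y \in H^n$ are positive.

The tangent space at $P$ is $\Hom(P,P^\perp)$. Given a positive orthonormal basis $(e_1,e_2)$ of $P$, we denote by $\binom{a}{b}$ the tangent vector which sends $e_1$ to $a$ and $e_2$ to $b$. For the velocity of a curve $\Span\{e_1(t),e_2(t)\}$, the entries $a$ and $b$ are the $P^\perp$-components of $\dot e_1$ and $\dot e_2$. The invariant K\"ahler structure is
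\begin{align}\label{eq:kahler}
\left\| \binom{a}{b} \right\|^2 = \frac14 \bigl( \inner{a}{a} + \inner{b}{b} \bigr), \qquad
J\binom{a}{b} = \binom{-b}{a}.
\end{align}
The factor $1/4$ gives the same normalization as in \cite{CHKTT}.

\subsection{An orbit of the Poincar\'e group}

We use the usual action of $\Gamma$ on $W$ fixing the null vector $\ell := p+q$. For $z \in V$, define a linear map $\tau_z$ of $W$ by
\begin{align}\label{eq:tau}
\tau_z p = p + z + \tfrac12\inner{z}{z}\ell, \qquad
\tau_z w = w + \inner{z}{w}\ell \quad (w \in V), \qquad
\tau_z \ell = \ell .
\end{align}
Since $\inner{p}{\ell}=-1$ and $\ell$ is orthogonal to $V \oplus \R\ell$, the map $\tau_z$ is an isometry. Let $A \in \mathrm{O}^+(1,n)$ act on $W$ by fixing $p$ and $q$. Then \eqref{eq:tau} gives $\tau_z\tau_{z'} = \tau_{z+z'}$ and $A\tau_z = \tau_{Az}A$. Hence $(z,A) \mapsto \tau_z A$ is a homomorphism $\Gamma_0 \to \mathrm{SO}_0(2,n+1)$.

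\begin{Prop}\label{prop:orbit}
The map
\[
F : M \to G_2^\ast(\R^{n+3}) : (x,y) \mapsto \tau_x (\Span\{p,y\})
\]
is a $\Gamma_0$-equivariant embedding onto a homogeneous real hypersurface.
\end{Prop}

\begin{proof}
Equivariance follows from $\tau_z A \tau_x = \tau_{Ax+z}A$, and so $F(M)$ is an orbit of $\Gamma_0$. The orthogonal projection of $\ell$ to $\Span\{p,y\}$ is $p$, so its projection to $F(x,y)$ is $\tau_x p$. A positive quarter turn in this plane takes $\tau_x p$ to $\tau_x y$, and the $V$-components of these two vectors are $x$ and $y$. Thus $(x,y)$ is recovered smoothly from $F(x,y)$, and $F$ is an embedding. The codimension is $2(n+1)-(2n+1)=1$.
\end{proof}

\subsection{Comparing the contact metric structures}

\begin{Prop}\label{prop:iso}
For a suitable unit normal $N$ of $F(M)$, the map $F$ is an isomorphism from the Minkowski model to $F(M)$ with its induced structure.
\end{Prop}

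\begin{proof}
Put $N := J\,dF(\xi)$. By equivariance, it suffices to work at a point $(0,y)$. There $P = F(0,y)$ has the positive orthonormal basis $(p,y)$, and $P^\perp = y^\perp \oplus \R q$, where $y^\perp$ is taken in $V$. By \eqref{eq:tau}, the derivatives of $\tau_x p$ and $\tau_x y$ in the direction $X=(u,v)$ are $u$ and $v + \inner{u}{y}\ell$. Their $P^\perp$-components give
\[
dF(X) = \binom{\bar u}{v + 2\eta(X)q}, \qquad N = J\binom{0}{2q} = \binom{-2q}{0}.
\]
By \eqref{eq:kahler}, the vector $N$ is a unit normal, and
\begin{gather*}
\|dF(X)\|^2 = \tfrac14 \bigl( \inner{\bar u}{\bar u} + \inner{v}{v} \bigr) + \eta(X)^2 = g(X,X), \\
J\,dF(X) = \binom{-v}{\bar u} + \eta(X)\binom{-2q}{0} = dF(\varphi X) + \eta(X)N .
\end{gather*}
Thus $F$ is isometric, and carries $\eta$, $\xi$, and $\varphi$ to the tensor fields determined by \eqref{eq:induced}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
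By Proposition~\ref{prop:model} and Theorem~\ref{thm:unique}, the space in question is isomorphic to the Minkowski model. Propositions~\ref{prop:orbit} and \ref{prop:iso} identify this model with the homogeneous real hypersurface $F(M)$.
\end{proof}

\subsection{The Ricci soliton vector field}

For the corollary, we use the formula for the Ricci operator of a $(2n+1)$-dimensional $(\kappa,\mu)$-space with $\kappa<1$ (\cite{BKP}):
\begin{align}\label{eq:ricci}
\begin{split}
Q = {}& (2n-2-n\mu) I + (2n-2+\mu) h \\
& + \bigl( 2-2n+n(2\kappa+\mu) \bigr)\, \eta\otimes\xi .
\end{split}
\end{align}

\begin{proof}[Proof of Corollary~\ref{cor:soliton}]
For the first assertion, we may again work on the Minkowski model. There \eqref{eq:ricci} and \eqref{eq:h} give
\begin{align}\label{eq:Q}
QX = -2(n+1)\bigl( X - \eta(X)\xi - hX \bigr) = -4(n+1)\,(0,v).
\end{align}
Write $g = g_1+g_2$ with $g_2(X,X') := \frac14\inner{v}{v'}$, and let $E := (x,0)$. The flow $(x,y) \mapsto (e^t x,y)$ of $E$ pulls $g$ back to $e^{2t}g_1+g_2$. Hence $\mathcal{L}_E g = 2g_1$, and
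\[
\Ric_g = -4(n+1)\,g_2 = -4(n+1)\,g + \mathcal{L}_{2(n+1)E}\,g .
\]
So $g$ is an expanding Ricci soliton.

Suppose that $\Ric_g = cg + 2\Hess f$ for some $c$ and $f$. The contracted Bianchi identity then gives the standard relation $\nabla s = -4Q\nabla f$ for the scalar curvature $s$. Since $s$ is constant, \eqref{eq:Q} shows that $f$ depends only on $x$. For $Y=(0,v)$, we have $\Ric_g(Y,\xi)=g(Y,\xi)=0$ and $\nabla_Y\xi=0$, so that
\[
0 = \Hess f(Y,\xi) = Y(\xi f) = -2\,df_x(v).
\]
As $y$ varies, these vectors $v$ span $V$. Hence $f$ is constant and $g$ is Einstein, contrary to \eqref{eq:Q}.

For the second assertion, the $(0,0)$-spaces in question are $\R^3$ and $\R^{n+1}\times S^n(4)$, which are Ricci solitons (see \cite{GS}). Conversely, the non-Einstein solitons are covered by the result of \cite{GS} stated in the introduction. In the Einstein case, the last two coefficients in \eqref{eq:ricci} vanish. This means $\mu=2-2n$ and $\kappa=n-1/n$, and then $\kappa<1$ forces $n=1$ and $(\kappa,\mu)=(0,0)$.
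\end{proof}

\begin{thebibliography}{99}

\bibitem{BS}
J.~Berndt and Y.~J.~Suh,
\textit{Contact hypersurfaces in K\"ahler manifolds},
Proc. Amer. Math. Soc. \textbf{143} (2015), 2637--2649.

\bibitem{Bla}
D.~E.~Blair,
\textit{Riemannian geometry of contact and symplectic manifolds},
second edition, Progress in Mathematics \textbf{203}, Birkh\"auser, Boston, 2010.

\bibitem{BKP}
D.~E.~Blair, T.~Koufogiorgos, and B.~J.~Papantoniou,
\textit{Contact metric manifolds satisfying a nullity condition},
Israel J. Math. \textbf{91} (1995), 189--214.

\bibitem{Boe}
E.~Boeckx,
\textit{A full classification of contact metric $(k,\mu)$-spaces},
Illinois J. Math. \textbf{44} (2000), 212--219.

\bibitem{Cho}
J.~T.~Cho,
\textit{Contact hypersurfaces and CR-symmetry},
Ann. Mat. Pura Appl. \textbf{199} (2020), 1873--1884.

\bibitem{CHKTT}
J.~T.~Cho, T.~Hashinaga, A.~Kubo, Y.~Taketomi, and H.~Tamaru,
\textit{Realizations of some contact metric manifolds as Ricci soliton real hypersurfaces},
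arXiv:1702.07256.

\bibitem{CK}
J.~T.~Cho and M.~Kimura,
\textit{Spherical CR-symmetric hypersurfaces in Hermitian symmetric spaces},
Illinois J. Math. \textbf{67} (2023), 547--562.

\bibitem{DL}
G.~Dileo and A.~Lotta,
\textit{A classification of spherical symmetric CR manifolds},
Bull. Aust. Math. Soc. \textbf{80} (2009), 251--274.

\bibitem{GS}
A.~Ghosh and R.~Sharma,
\textit{A classification of Ricci solitons as $(k,\mu)$-contact metrics},
in: Real and complex submanifolds, Springer Proc. Math. Stat. \textbf{106}, Springer, 2014, 349--358.

\bibitem{KS}
S.~Klein and Y.~J.~Suh,
\textit{Contact real hypersurfaces in the complex hyperbolic quadric},
arXiv:1710.10040.

\bibitem{LL}
E.~Loiudice and A.~Lotta,
\textit{On the classification of contact metric $(k,\mu)$-spaces via tangent hyperquadric bundles},
arXiv:1607.04082.

\bibitem{Lott}
J.~Lott,
\textit{On the long-time behavior of type-III Ricci flow solutions},
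Math. Ann. \textbf{339} (2007), 627--666.

\end{thebibliography}

\end{document}
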